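\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,shuffle}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ZAf}{{\mathcal Z_{\mathcal A}^{\mathrm f}}}
\newcommand{\ZAfw}[1]{{\mathcal Z_{\mathcal A,#1}^{\mathrm f}}}
\newcommand{\Zbarf}{{\overline{\mathcal Z}{}^{\mathrm f}}}
\newcommand{\Hbar}{\overline{\mathcal H}}
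\newcommand{\zaf}[1]{\zeta_{\mathcal A}^{\mathrm f}(#1)}
\newcommand{\zsf}[1]{\zeta_{\mathcal S}^{\mathrm f}(#1)}
\newcommand{\zzf}[1]{\mathfrak z^{\mathrm f}(#1)}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\rl}{\mathrm l}
\newcommand{\rr}{\mathrm r}

\title{Asymptotic parity for formal finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32}
\keywords{finite multiple zeta values, symmetric multiple zeta values, parity, depth filtration, Kaneko--Zagier conjecture}

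\begin{document}

\begin{abstract}
Bachmann and Risan proved that a formal finite multiple zeta value of weight $k$ and depth $d\equiv k\pmod 2$ reduces to lower depth if $d\leq4$, and they conjectured this for all $d$. We prove their conjecture in every depth up to a relative error $O(k^{-2})$. The values of depth at most $d$ span a space of dimension $\asymp k^{d-3}$, in which the values of lower depth span a subspace of codimension $O(k^{d-5})$. With the same relative error we prove the depth shift predicted by Kaneko and Zagier for formal and motivic symmetric multiple zeta values. Both results rest on an exact factorization of a graded generating series, valid in all weights and depths.
\end{abstract}

\maketitle

\section{Introduction}

To an index $\bk=(k_1,\ldots,k_n)\in\ZZ_{\geq1}^n$ of weight $\wt(\bk)=k_1+\cdots+k_n$ and depth $\dep(\bk)=n$, Kaneko and Zagier~\cite{KZ} attach the \emph{finite multiple zeta value}
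\[
 \zeta_{\mathcal A}(\bk)=\bigg(\sum_{p>m_1>\cdots>m_n>0}\frac1{m_1^{k_1}\cdots m_n^{k_n}}\bmod p\bigg)_p
 \in\prod_p\ZZ/p\ZZ\Big/\bigoplus_p\ZZ/p\ZZ
\]
and the \emph{symmetric multiple zeta value} $\zeta_{\mathcal S}(\bk)$, which lies in the algebra of real multiple zeta values modulo $\zeta(2)$. They conjecture that $\zeta_{\mathcal A}(\bk)\mapsto\zeta_{\mathcal S}(\bk)$ is an isomorphism, and that it matches finite values of depth at most $d+1$ with multiple zeta values of depth at most $d$.

Bachmann and Risan~\cite{BR} study the algebra $\ZAf$ of \emph{formal finite multiple zeta values} $\zaf{\bk}$. It is defined by the stuffle and linear shuffle relations and specializes to both families. Write $\Fil_d\ZAfw{k}$ for the span of the formal values of weight $k$ and depth at most $d$. Their \emph{strong parity conjecture} \cite[Conjecture~4.3]{BR} is the equality
\begin{align}\label{eq:strong-parity}
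 \Fil_d\ZAfw{k}=\Fil_{d-1}\ZAfw{k}\qquad(k\equiv d\bmod 2).
\end{align}
They prove it for $d\leq4$, and for larger $d$ they prove it modulo products \cite[Theorems~4.1 and~4.4]{BR}. They also quote from~\cite{KZ} a parity result for real symmetric values, and point out that it gives \eqref{eq:strong-parity} neither for formal nor for finite values. Our first result bounds the failure of \eqref{eq:strong-parity} in every depth, products included. All implied constants may depend on $d$.

\begin{mainthm}\label{main:parity}
Fix $d\geq3$. As $k\to\infty$ with $k\equiv d\pmod2$, one has
\[
 \dim_\QQ\bigl(\Fil_d\ZAfw{k}/\Fil_{d-1}\ZAfw{k}\bigr)=O(k^{d-5}),
 \qquad
 \dim_\QQ\Fil_{d-1}\ZAfw{k}\asymp k^{d-3}.
\]
The first estimate also holds for finite multiple zeta values.
\end{mainthm}

Our second result is about the depth shift. Let $\Zbarf$ and $\Hbar$ be the algebras of formal and of motivic multiple zeta values modulo $\zeta(2)$, with their depth filtrations $D_d$. By~\cite{BR} there are surjections $\varphi:\ZAf\to\Zbarf$ and $\rho:\ZAf\to\Hbar$ sending $\zaf{\bk}$ to the corresponding symmetric value. Surjectivity goes back to Yasuda~\cite{Y}. It is shown in \cite[Proposition~5.11]{BR} that $\rho(\Fil_3\ZAfw{k})=D_2\Hbar_k$ for even $k$. Seki~\cite{Se} recently proved that Zhao's conjectural basis spans the finite and the symmetric values. He leaves open whether every multiple zeta value of depth $d$ is a combination of symmetric values of depth at most $d+1$.

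\begin{mainthm}\label{main:shift}
Fix $d\geq1$. For $k\equiv d\pmod 2$ one has $\varphi(\Fil_{d+2}\ZAfw{k})\subseteq D_d\Zbarf_k$, and as $k\to\infty$,
\[
 \dim_\QQ\bigl(D_d\Zbarf_k/\varphi(\Fil_{d+1}\ZAfw{k})\bigr)=O(k^{d-3}),
 \qquad
 \dim_\QQ D_d\Zbarf_k\asymp k^{d-1}.
\]
The same holds with $\rho$ and $\Hbar$ in place of $\varphi$ and $\Zbarf$.
\end{mainthm}

In both problems the difficulty lies in products. The stuffle product of two values of depths $a$ and $b$ has depth $a+b$, whereas the depth shift predicts $a+b-1$. We therefore introduce the \emph{shifted depth filtration}
\[
 E_d=\operatorname{span}_\QQ\Bigl\{\zaf{\bk_1}\cdots\zaf{\bk_r}:\ r\geq0,\ \bk_i\neq\varnothing,\ \sum_{i=1}^r(\dep(\bk_i)-1)\leq d\Bigr\}.
\]
Its weight-$k$ part $E_{d,k}$ contains $\Fil_{d+1}\ZAfw{k}$. The two theorems above are deduced from the following one.

\begin{mainthm}\label{main:products}
Let $d\geq1$.
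\begin{enumerate}[(i)]
\item For all $k\geq1$ one has $\dim_\QQ E_{d,k}\leq\sum_{e=1}^d2^{e-1}\binom{k-1}{e-1}$. If $k\not\equiv d\pmod2$, then $E_{d,k}=E_{d-1,k}$.
\item As $k\to\infty$ with $k\equiv d\pmod2$, the codimension of $\Fil_{d+1}\ZAfw{k}$ in $E_{d,k}$ is $O(k^{d-3})$.
\end{enumerate}
\end{mainthm}

There are two steps. We first show that the generating series of $\ZAf$, graded by $E$, satisfies a quadratic three-term identity, and we solve this identity in Theorem~\ref{thm:factorization}. This is an analogue in all depths of the depth-three reduction \cite[Theorem~5.6]{BR}. For symmetric values, formulas of a similar shape are due to Yasuda~\cite{Y} and to Hirose, see \cite[Section~5]{An}. Here the formula is derived from the relations of $\ZAf$ alone. Each of its terms has a numerator which is invariant under translation in one direction. In the second step we separate the terms by differential operators, as in Abel's classical method for functional equations.

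We do not prove \eqref{eq:strong-parity} or the exact depth shift. The separation loses finitely many weights already for $d=4$, where the theorem of~\cite{BR} is sharper than Main Theorem~\ref{main:parity}, and it gives nothing when the weight is small compared with the depth.

Section~\ref{sec:series} translates the defining relations into generating series. The factorization is proved in Section~\ref{sec:factorization}, Main Theorems~\ref{main:parity} and~\ref{main:products} in Section~\ref{sec:parity}, and Main Theorem~\ref{main:shift} in Section~\ref{sec:symmetric}.

\section{Generating series}\label{sec:series}

\subsection{Alternal series}

Bold letters denote sequences of variables. We write $\ell(\ba)$ for the length and $\overline{\ba}$ for the reversal of $\ba$, and $S(\ba\shuffle\bb)$ for the sum of $S$ over all shuffles of $\ba$ and $\bb$. A series $S$ in $n$ variables is \emph{alternal} if $S(\ba\shuffle\bb)=0$ for all nonempty $\ba,\bb$. If we identify $X_1^{m_1}\cdots X_n^{m_n}$ with the word $y_{m_1}\cdots y_{m_n}$, then the alternal polynomials are the Lie polynomials in $y_0,y_1,\ldots$, see \cite[Chapter~1]{Re}. Expanding left-normed brackets shows that alternality is equivalent to
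\begin{align}\label{eq:first-letter}
 S(\ba,p,\bb)=(-1)^{\ell(\ba)}S(p,\overline{\ba}\shuffle\bb)
\end{align}
for all $\ba,\bb$, and also to the mirror image of this identity. These conditions only involve permutations of the variables. They therefore also make sense, and are equivalent, for series on the hyperplane where the variables sum to zero.

To a series $S(X_1,\ldots,X_n)$ we attach the series $\widehat S$ on the hyperplane $u_0+\cdots+u_n=0$ given by
\begin{align}\label{eq:hat}
 \widehat S(u_0,\ldots,u_n)=S(X_1,\ldots,X_n),\qquad u_i=X_i-X_{i+1},\quad X_0=X_{n+1}=0.
\end{align}

\subsection{The defining relations}

Let $z_k=x^{k-1}y$, and let $\mathfrak H^1$ be the span of the words in the $z_k$, with the stuffle product $*$ and the shuffle product $\shuffle$. The algebra $\ZAf$ is the quotient of $(\mathfrak H^1,*)$ by the ideal generated by all $w\shuffle v-(-1)^{\wt(w)}R(w)v$, where $R$ reverses the order of the letters $z_k$. The class of $z_{k_1}\cdots z_{k_n}$ is $\zaf{k_1,\ldots,k_n}$. Put
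\[
 F_n(X_1,\ldots,X_n)=\sum_{k_1,\ldots,k_n\geq1}\zaf{k_1,\ldots,k_n}X_1^{k_1-1}\cdots X_n^{k_n-1},\qquad F_0=1.
\]
By \cite[Proposition~3.3]{BR} we have $F_1=0$.

The shuffle product of words corresponds to the shuffle of the variables $u_1,\ldots,u_n$ \cite[Section~8]{IKZ}. The linear shuffle relations thus read
\[
 \widehat F_n(p,\ba\shuffle\bb)=(-1)^{\ell(\ba)}\widehat F_n(\overline{\ba},p,\bb),
\]
which means that $\widehat F_n$ is alternal. In particular, $(-1)^nF_n(\overline{\bX})=F_n(-\bX)$.

The antipode of the stuffle algebra gives, for $n\geq1$,
\begin{align}\label{eq:antipode}
 \sum_{i=0}^n(-1)^iF_i^\star(X_i,\ldots,X_1)F_{n-i}(X_{i+1},\ldots,X_n)=0,
\end{align}
see \cite[Section~2.1]{BR}. Here $F_i^\star$ is obtained by summing over all ways of adding neighbouring entries of an index. Up to values of depth at most $i-2$ it equals $F_i+CF_{i-1}$, where
\[
 (CS)(X_1,\ldots,X_n)=\sum_{i=1}^{n-1}
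 \frac{S(\ldots,X_i,X_{i+2},\ldots)-S(\ldots,X_{i-1},X_{i+1},\ldots)}{X_i-X_{i+1}}.
\]

\subsection{The graded algebra}

The filtration $E$ is multiplicative and $E_0=\QQ$. Let
\[
 \cR=\bigoplus_{d\geq0}\cR_d,\qquad \cR_d=E_d/E_{d-1},\qquad \fm=\bigoplus_{d\geq1}\cR_d,
\]
with $E_{-1}=0$, and let $\cR_{d,k}$ be the weight-$k$ part of $\cR_d$. For $n\geq2$, let $P_n$ be the class of $-F_n$ in $\cR_{n-1}[[X_1,\ldots,X_n]]$. We also put $P_1=1/X_1$. For $d\geq1$ we write $\cW_d\subseteq\cR_d$ for the span of the coefficients of $P_{d+1}$. By the definition of $E$, these spaces generate $\cR$.

\begin{lem}\label{lem:graded}
For $n\geq2$ the series $P_n$ is odd, and $P_n$ and $\widehat P_n$ are alternal. In particular, $\cR_{d,k}=0$ unless $k\equiv d\pmod2$. For $n\geq3$ the series $\widehat H_n$ is alternal, where
\[
 H_n=\sum_{i=1}^{n-1}P_i(X_1,\ldots,X_i)P_{n-i}(X_{i+1},\ldots,X_n).
\]
\end{lem}

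\begin{proof}
The alternality of $\widehat P_n$ is inherited from $\widehat F_n$. Consider the stuffle relation for two nonempty indices of total depth $n$. The product and the terms of lower depth lie in $E_{n-2}$, so $P_n$ is alternal.

By \eqref{eq:antipode}, the series $F_n(\bX)+F_n(-\bX)$ has coefficients in $E_{n-2}$. Hence $P_n$ is odd, and $(-1)^nP_n(\overline{\bX})=-P_n(\bX)$. For $n\geq3$, read \eqref{eq:antipode} modulo $E_{n-3}$. It shows that the class of $F_n(\bX)+F_n(-\bX)$ in $\cR_{n-2}[[\bX]]$ is
\[
 \sum_{i=2}^{n-2}P_i(X_1,\ldots,X_i)P_{n-i}(X_{i+1},\ldots,X_n)+CP_{n-1}=H_n+K_n,
\]
where
\[
 \widehat K_n=\sum_{j=1}^n\Bigl(\frac1{u_{j-1}}-\frac1{u_j}\Bigr)\widehat P_{n-1}(u_0,\ldots,u_{j-1}+u_j,\ldots,u_n).
\]
Thus $\widehat H_n+\widehat K_n$ is alternal, and it remains to treat $\widehat K_n(\ba\shuffle\bb)$. The terms which merge a letter of $\ba$ with a letter of $\bb$ cancel in pairs, since the factor in front is antisymmetric. The terms which merge two given neighbours in $\ba$, or in $\bb$, add up to a multiple of a shuffle sum of $\widehat P_{n-1}$. This sum is zero.
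\end{proof}

\section{A factorization in all depths}\label{sec:factorization}

\subsection{The three-term identity}

Consider sequences $A=(A_d)_{d\geq0}$, where $A_d(x_0,\ldots,x_d)$ is a power series with coefficients in $\cR_d$. We allow two further variables $s,t$, and products of linear forms as denominators. These sequences form an associative algebra under
\[
 (AB)_d=\sum_{i=0}^dA_i(x_0,\ldots,x_i)B_{d-i}(x_i,\ldots,x_d).
\]
We call $A_d$ the part of level $d$. Let $\rl_s$ be the substitution $x_0=s$ in the first variable and $\rr_t$ the substitution $x_d=t$ in the last variable. The sequences which do not depend on their last variable form a subalgebra, and $\rr_t(AB)=A\,\rr_tB$ for $A$ in this subalgebra. The analogous statements hold for the first variable. Put
\[
 \bP(s)=\bigl(P_{d+1}(x_0-s,\ldots,x_d-s)\bigr)_{d\geq0},
\]
and let $Q(s)=1/(x_0-s)$ be its part of level zero.

\begin{prop}\label{prop:three-term}
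One has
\begin{align}\label{eq:three-term}
 \bP(s)\bP(t)=\bigl(\rr_t\bP(s)\bigr)\bP(t)+\bP(s)\bigl(\rl_s\bP(t)\bigr).
\end{align}
\end{prop}

\begin{proof}
In level zero this is a partial fraction identity. Let $d\geq1$, $p_i=x_i-s$ and $q_i=x_i-t$. For a series $S$ in $d+2$ variables, the shuffle sum
\[
 \widehat S\bigl((t-s)\shuffle(s-x_0,x_0-x_1,\ldots,x_{d-1}-x_d,x_d-t)\bigr)
\]
equals
\begin{align}\label{eq:insertion}
 S(s-t,q_0,\ldots,q_d)+\sum_{j=0}^dS(p_0,\ldots,p_j,q_j,\ldots,q_d)+S(p_0,\ldots,p_d,t-s).
\end{align}
By Lemma~\ref{lem:graded} it vanishes for $S=H_{d+2}$. The corresponding sums also vanish for all $P_n$, including $P_1$.

Apply \eqref{eq:insertion} to the term $P_{i+1}P_{d-i+1}$ of $H_{d+2}$, where $0\leq i\leq d$. The summand $j=i$ is $P_{i+1}(p_0,\ldots,p_i)P_{d-i+1}(q_i,\ldots,q_d)$. The earlier summands have the same second factor, and their first factors add up to $-P_{i+1}(p_0,\ldots,p_{i-1},t-s)$. The later summands have the same first factor, and their second factors add up to $-P_{d-i+1}(s-t,q_{i+1},\ldots,q_d)$. Summing over $i$ gives \eqref{eq:three-term} in level $d$.
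\end{proof}

Let $\Phi$ be a sequence of power series, independent of $s$ and $t$, with $\Phi_0=1$. Define
\begin{align}\label{eq:T}
 \Psi=\Phi^{-1},\quad A(s)=\rr_s\Phi,\quad B(s)=\rl_s\Psi,\quad
 \bT(s)=A(s)^{-1}\,\Phi\,Q(s)\,\Psi\,B(s)^{-1}.
\end{align}

\begin{lem}\label{lem:T}
The sequence $\bT(s)-Q(s)$ has no poles, and $\bT$ satisfies \eqref{eq:three-term}.
\end{lem}

\begin{proof}
We have $\rr_s(A(s)^{-1}\Phi)=1$ and $\rl_s(\Psi B(s)^{-1})=1$. Hence $A(s)^{-1}\Phi=1+YQ(s)^{-1}$ and $\Psi B(s)^{-1}=1+Q(s)^{-1}Y'$, where $Y$ and $Y'$ have no poles. This proves the first claim.

Put $N=B(s)A(t)$. The identity $(t-s)Q(s)Q(t)=Q(t)-Q(s)$ gives
\[
 (t-s)\,\bT(s)N\bT(t)=A(s)^{-1}A(t)\bT(t)-\bT(s)B(s)B(t)^{-1}.
\]
In positive level, every term of $N$ is independent of the first or of the last variable, and $\rl_s\rr_tN=\rl_s\rr_t(\Psi\Phi)=0$. Therefore $N=1+N'+N''$, where $N'=\rr_t(N-1)$ and $N''=\rl_s(N-1)$ satisfy $\rl_sN'=\rr_tN''=0$. It follows that $\bT(s)\bT(t)=G\,\bT(t)+\bT(s)\,G'$ with
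\[
 G=\frac{A(s)^{-1}A(t)}{t-s}-\bT(s)N',\qquad
 G'=\frac{B(s)B(t)^{-1}}{s-t}-N''\bT(t).
\]
The only denominator of $G$ and $G'$ is $t-s$. Moreover, $G$ is independent of its last variable and $G'$ of its first. Taking the residues at $x_d=t$ and at $x_0=s$, we find $G=\rr_t\bT(s)$ and $G'=\rl_s\bT(t)$.
\end{proof}

\subsection{Cyclic symmetry}

The sequence $\Phi$ is not determined by $\bT$. The next lemma allows a good choice. Its last step uses the familiar link between cyclic invariance and special derivations, see~\cite{Sc}.

On polynomials in $X_1,\ldots,X_n$ put
\[
 \delta_iS=\frac{S-S|_{X_i=0}}{X_i},\qquad \partial=\sum_i\frac{\partial}{\partial X_i}.
\]
Then $\delta_i\partial-\partial\delta_i=\delta_i^2$. After the rescaling $X_i^m\mapsto X_i^m/m!$, the $\delta_i$ become partial derivatives. Hence the common kernel of all $\delta_i-\delta_j$ in degree $m$ is spanned by the complete symmetric polynomial $h_m$. Note that $\partial h_m=(m+n-1)h_{m-1}$.

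\begin{lem}\label{lem:cyclic}
Let $V$ be a $\QQ$-vector space and $n=d+1\geq2$. Let $g\in V[X_1,\ldots,X_n]$ be homogeneous of degree $m$ with $\partial g=0$, and put $P=(\delta_n-\delta_1)g$. If $P$ and $\widehat P$ are alternal, then $P=(\delta_n-\delta_1)f$ for a cyclically invariant polynomial
\[
 f=\phi(X_1-X_2,\ldots,X_d-X_n),
\]
where $\phi$ is alternal and homogeneous of degree $m$.
\end{lem}

\begin{proof}
We have $\partial P=-(\delta_n+\delta_1)P$, so $(\delta_n+\delta_1)P$ is alternal. For $\ell(\ba)+\ell(\bb)=n$ put
\[
 S(\ba,\bb)=\bigl((\delta_{\ell(\ba)}-\delta_{\ell(\ba)+1})P\bigr)(\ba,\bb),
\]
where $\delta_0=\delta_{n+1}=0$. Apply to the Lie polynomial $P$ the derivation $y_j\mapsto[y_{j-1},\eta]$, with a new letter $\eta$ and $y_{-1}=0$. The result is a Lie polynomial, and $S(\ba,\bb)$ collects its words with $\eta$ in position $\ell(\ba)+1$. By \eqref{eq:first-letter} and its mirror image, for nonempty $\ba,\bb$,
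\begin{align*}
 S(\ba,\bb)-S(\bb,\ba)
 &=(-1)^{\ell(\bb)}\bigl(S(\ba\shuffle\overline{\bb},\varnothing)-S(\varnothing,\ba\shuffle\overline{\bb})\bigr)\\
 &=(-1)^{\ell(\bb)}\bigl((\delta_n+\delta_1)P\bigr)(\ba\shuffle\overline{\bb})=0.
\end{align*}

Now read indices modulo $n$, and put $\epsilon_i=\delta_i-\delta_{i+1}$ and $P^{(i)}=P(X_{i+1},\ldots,X_{i+n})$. We have just shown that $\epsilon_jP^{(i)}=\epsilon_iP^{(j)}$. Also $\sum_iP^{(i)}=0$, because $P$ is a sum of commutators. The Poincar\'e lemma gives a homogeneous $f$ of degree $m$ with $\epsilon_if=P^{(i)}$ for all $i$. By averaging we may take $f$ cyclically invariant. Then
\[
 \epsilon_n\partial f=\partial P+(\delta_n+\delta_1)P=0,
\]
so all $\epsilon_i$ annihilate $\partial f$. Subtracting a multiple of $h_m$, we achieve $\partial f=0$.

Write $f=\phi(u_1,\ldots,u_d)$ in the variables \eqref{eq:hat}. Cyclic invariance says exactly that
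\[
 \chi(v_0,\ldots,v_d)=\frac{\phi(v_0,\ldots,v_{d-1})-\phi(v_1,\ldots,v_d)}{v_0+\cdots+v_d}
\]
is a polynomial. It also gives $\delta_nf=\chi(u_0,\ldots,u_d)$ and $\delta_1f=\chi(u_1,\ldots,u_n)$. In terms of words, multiplication by the sum of the variables is the derivation $\nabla:y_j\mapsto y_{j+1}$. Thus
\[
 \nabla\chi=[\phi,y_0],\qquad \widehat P\equiv[\chi,y_0]\pmod{\operatorname{im}\nabla}.
\]
Let $\pi$ be the canonical projection onto the Lie polynomials \cite[Chapter~3]{Re}. It acts by a linear combination of permutations, so it fixes $\widehat P$. It commutes with $\nabla$ and $\operatorname{ad}y_0$, since these derivations preserve the Lie polynomials. Hence $\pi\phi$ and $\pi\chi$ satisfy the same two identities, and we may replace $\phi$ by $\pi\phi$.
\end{proof}

\subsection{The factorization}

\begin{thm}\label{thm:factorization}
There is a sequence $\Phi$ as in \eqref{eq:T} with $\bP(s)=\bT(s)$, such that for all $d\geq1$:
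\begin{enumerate}[(i)]
\item $\Phi_d=\phi(x_0-x_1,\ldots,x_{d-1}-x_d)$ for an even power series $\phi$ whose coefficients of degree $k-d$ lie in $\cR_{d,k}$;
\item modulo $\fm^2$, the series $\Phi_d$ is cyclically invariant and $\phi$ is alternal.
\end{enumerate}
In particular, the coefficients of $\Phi$ generate the algebra $\cR$.
\end{thm}

\begin{proof}
Suppose that $\Phi_1,\ldots,\Phi_{d-1}$ have been chosen so that $\bP=\bT$ in levels below $d$, and set $\Phi_d=0$ for the moment. Let $\Delta_s(x,y)$ be the part of level $d$ of $\bP(s)-\bT(s)$. Here $x=x_0$ and $y=x_d$, and the other variables are suppressed. This is a power series which is invariant under simultaneous translation of $s,x_0,\ldots,x_d$.

Both $\bP$ and $\bT$ satisfy \eqref{eq:three-term}. Subtracting the two identities gives
\[
 \frac{\Delta_s(x,y)-\Delta_t(x,y)}{t-s}
 +\frac{\Delta_s(x,y)-\Delta_s(x,t)}{y-t}
 +\frac{\Delta_t(x,y)-\Delta_t(s,y)}{x-s}=0.
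\]
For $q(x,s,y)=(x-s)(y-s)\Delta_s(x,y)$ this becomes the cocycle relation
\[
 q(x,s,y)-q(x,t,y)-q(x,s,t)+q(s,t,y)=0.
\]
Let $q_3$ be the derivative of $q$ in its third argument, and put $h(x,y)=\int_x^yq_3(x,t,t)\,dt$. Differentiate the cocycle relation in $y$ at $y=t$ and integrate over $t$ from $s$ to $y$. The result is
\[
 q(x,s,y)=h(x,y)-h(x,s)-h(s,y).
\]
Hence $g=h/(x-y)$ is a translation invariant power series with
\begin{align}\label{eq:linear-term}
 \Delta_s(x,y)=\frac{g(x,y)-g(x,s)}{y-s}-\frac{g(x,y)-g(s,y)}{x-s}.
\end{align}
By \eqref{eq:T}, replacing $\Phi_d=0$ by $\Phi_d=g$ adds precisely the right-hand side of \eqref{eq:linear-term} to $\bT(s)$ in level $d$. So now $\bP=\bT$ up to level $d$. The construction respects weights, and $g$ is even by Lemma~\ref{lem:graded}.

The terms of level $d$ in $\bT$ which do not involve $\Phi_d$ have coefficients in $\fm^2$. Hence $P_{d+1}\equiv(\delta_{d+1}-\delta_1)g$ modulo $\fm^2$. Apply Lemma~\ref{lem:cyclic} in each degree, with $V=\cR_d/(\cR_d\cap\fm^2)$, to obtain $f$. Lift $f-g$ to $\cR_d$ by a weight-preserving linear section. The lift is translation invariant and is annihilated by $\delta_{d+1}-\delta_1$. Adding it to $g$ therefore does not change \eqref{eq:linear-term}, and it ensures (ii).
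\end{proof}

Let $a(x_0,\ldots,x_{j-1})$ and $b(x_1,\ldots,x_j)$ be the parts of level $j$ of $A(0)^{-1}$ and $B(0)^{-1}$. At $s=0$ the theorem reads
\begin{align}\label{eq:expansion}
 P_n=\sum_{0\leq j<i\leq l\leq n}
 \frac{a(X_1,\ldots,X_j)\,\Phi(X_{j+1},\ldots,X_i)\,\Psi(X_i,\ldots,X_l)\,b(X_{l+1},\ldots,X_n)}{X_i}.
\end{align}
In the variables \eqref{eq:hat}, the denominator is $-(u_0+\cdots+u_{i-1})$, and we write the numerator as
\begin{align}\label{eq:numerator}
 \alpha(u_0,\ldots,u_{j-1})\,\phi(u_{j+1},\ldots,u_{i-1})\,\psi(u_i,\ldots,u_{l-1})\,\beta(u_{l+1},\ldots,u_n).
\end{align}
Each factor equals $1$ on the empty sequence. The point is that \eqref{eq:numerator} involves neither $u_j$ nor $u_l$. We call these the \emph{marked variables} of the term. Since $\Phi\Psi=1$,
\begin{align}\label{eq:inverse}
 \sum_{\bb=\bb'\bb''}\phi(\bb')\psi(\bb'')=0\qquad(\bb\neq\varnothing).
\end{align}

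\begin{ex}
Let $\zzf{k}=\zaf{k-1,1}/k$. In level one we have $\phi(u)=\sum_{k\geq3}\zzf{k}u^{k-1}$, and \eqref{eq:expansion} for $n=2$ is the evaluation $\zaf{a,b}=(-1)^a\binom{a+b}a\zzf{a+b}$ of \cite[Proposition~3.3]{BR}.
\end{ex}

\section{Parity}\label{sec:parity}

\subsection{Separating directions}

Let $U$ and $V$ be $\QQ$-vector spaces with $\dim U<\infty$. Write $V[[U]]$ for the power series in linear coordinates on $U$ with coefficients in $V$. This is a torsion-free module over the polynomial ring $\QQ[U]$. Put
\[
 \cN(U)=V[[U]]\otimes_{\QQ[U]}\QQ(U).
\]
For a subspace $\Lambda\subseteq U$, let $\cN_\Lambda$ be the $\QQ(U)$-span of the series which are invariant under translation by $\Lambda$. Monomials in the coordinates along $\Lambda$ are independent over these series, so
\begin{align}\label{eq:base-change}
 \cN_\Lambda=\cN(U/\Lambda)\otimes_{\QQ(U/\Lambda)}\QQ(U).
\end{align}
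Finally, put $\cN^c(U)=\sum_{\dim\Lambda=c}\cN_\Lambda$ and $\cM(U)=\cN(U)/\cN^1(U)$.

\begin{lem}\label{lem:separation}
\begin{enumerate}[(i)]
\item For subspaces $\Lambda,\Lambda_1,\ldots,\Lambda_m$ of $U$ one has
\[
 \cN_\Lambda\cap\sum_i\cN_{\Lambda_i}=\sum_i\cN_{\Lambda+\Lambda_i}.
\]
\item For every $c$ there is a decomposition
\[
 \cN^c(U)/\cN^{c+1}(U)=\bigoplus_{\dim\Lambda=c}\cM(U/\Lambda)\otimes_{\QQ(U/\Lambda)}\QQ(U).
\]
\item Suppose that $V=\bigoplus V_m$ is graded and that the part $S_m$ of degree $m$ of $S\in V[[U]]$ has coefficients in $V_m$. If $S\in\cN^c(U)$, then the coefficients of $S_m$ span a space of dimension $O(m^{\dim U-c-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\QQ[\partial]$ be the ring of differential operators on $U$ with constant coefficients, and let $I_\Lambda$ be the ideal generated by the derivatives along $\Lambda$. An element lies in $\cN_\Lambda$ if and only if its product with some nonzero polynomial is a series annihilated by a power of $I_\Lambda$. We identify $V[[U]]$ with $\operatorname{Hom}(\QQ[\partial],V)$. A series is then annihilated by an ideal exactly when it vanishes on that ideal.

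In (i) the inclusion $\supseteq$ is clear. Take an element of the left-hand side and clear denominators. The resulting series $S$ is annihilated by $I_\Lambda^N$ and by $\prod_iI_{\Lambda_i}^N$ for some $N$, hence by $\prod_iI_{\Lambda+\Lambda_i}^{2N}$. By the Artin--Rees lemma this product contains $J=\bigcap_iI_{\Lambda+\Lambda_i}^M$ for large $M$. Extend $S$ along the injection
\[
 \QQ[\partial]/J\longrightarrow\bigoplus_i\QQ[\partial]/I_{\Lambda+\Lambda_i}^M.
\]
This writes $S$ as a sum of series in the $\cN_{\Lambda+\Lambda_i}$.

Part (ii) follows from (i) and \eqref{eq:base-change}.

In (iii), a multiple $LS$ with $0\neq L\in\QQ[U]$ is annihilated by a homogeneous ideal $J$ for which $\QQ[\partial]/J$ has Krull dimension at most $\dim U-c$. Let $L'$ be a nonzero homogeneous part of $L$. Projecting to $V_m$ shows that $J$ annihilates $L'S_m$. The coefficients of $L'S_m$ and of $S_m$ span the same space, which is therefore a quotient of the part of degree $m+\deg L'$ of $\QQ[\partial]/J$.
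\end{proof}

The summands in (ii) define the \emph{$\Lambda$-components} of an element of $\cN^c(U)$. A $\Lambda$-component is a rational function of the coordinates along $\Lambda$, with coefficients in the vector space $\cM(U/\Lambda)$. Components are compatible with derivatives, with multiplication by rational functions, and with pull-back along surjective linear maps. In particular, if $\xi\in U$ is nonzero and $S$ is pulled back from $\cN^1(U/\QQ\xi)$, then $S\in\cN^2(U)$, and its components belong to planes containing $\xi$.

\subsection{Products}

Call an element of $\cN(\QQ^d)$ \emph{special} if it lies in the sum $\cB$ of the spaces $\cN_{\QQ\xi}$, where $\xi$ runs through the vectors $e_i$ and $e_i-e_j$ with $i\neq j$. This property is preserved by permutations of the variables, and by multiplication with a series in further variables.

Let $n=d+1$ and $U=\{u_0+\cdots+u_n=0\}$, and call the vectors $\xi_{jl}=e_j-e_l$ the \emph{roots} of $U$. The $d$ variables other than $u_j$ and $u_l$ are coordinates on $U/\QQ\xi_{jl}$. In these coordinates the remaining roots become the vectors $\pm e_i$ and $e_i-e_{i'}$. A term of \eqref{eq:expansion} with marked variables $u_j,u_l$ lies in $\cN_{\QQ\xi_{jl}}$.

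\begin{lem}\label{lem:special}
Let $\bw_1,\ldots,\bw_r$ be nonempty sequences of distinct variables, of total length $d$.
\begin{enumerate}[(i)]
\item The series $\phi(\bw_1)\cdots\phi(\bw_r)-\beta(\bw_1\shuffle\cdots\shuffle\bw_r)$, with coefficients in $\cR_d$, is special.
\item With coefficients in $\cR_d/\cW_d$, the series $\phi(\bw_1)\cdots\phi(\bw_r)$ is special, and every numerator \eqref{eq:numerator} lies in $\cN^1(\QQ^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a linear combination of permutations of $\widehat P_n$ vanishes, and insert \eqref{eq:expansion}. By Lemma~\ref{lem:separation}(i) and \eqref{eq:base-change}, the sum of the terms with a given pair of marked variables lies in $\cB\otimes\QQ(U)$.

We apply this first to the identity
\[
 \widehat P_n\bigl(p,\bb\shuffle(q,\bc)\bigr)-(-1)^{\ell(\bb)}\widehat P_n(\overline{\bb},p,q,\bc)=0\qquad(\bb\neq\varnothing)
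\]
and to the pair $p,q$. The terms with these marked variables have denominators $p+b_1+\cdots+b_i$ with $0\leq i\leq\ell(\bb)$, up to sign. The reciprocals of these forms are linearly independent over $\QQ(\bb,\bc)$, so each has a special coefficient. The coefficient of $-1/p$ is
\[
 \varepsilon(\bb;\bc)=\sum_{\bb=\bb'\bb''}\psi(\bb')\beta(\bb''\shuffle\bc).
\]
Thus $\varepsilon(\bb;\bc)$ is special for $\bb\neq\varnothing$, while $\varepsilon(\varnothing;\bc)=\beta(\bc)$. By \eqref{eq:inverse},
\[
 \beta(\bb\shuffle\bc)=\sum_{\bb=\bb'\bb''}\phi(\bb')\varepsilon(\bb'';\bc)\equiv\phi(\bb)\beta(\bc)\pmod{\cB}.
\]
Here $\bc$ may be empty. Induction on $r$ proves (i).

Modulo $\cW_d$ we have $P_n=0$. The only term with marked variables $u_0,u_1$ is $\beta(u_2,\ldots,u_n)/X_1$. Hence $\beta$ is special modulo $\cW_d$, and (i) gives the first claim of (ii). Expanding the inverses in \eqref{eq:T} writes each numerator as a linear combination of products of series $\phi$, evaluated at $d$ independent linear forms. This gives the second claim.
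\end{proof}

Lemma~\ref{lem:special} already bounds $\dim(\cR_d/\cW_d)_k$ by $O(k^{d-2})$. We gain a further power of $k$ by determining the components of the products.

\begin{prop}\label{prop:codimension}
For every $d\geq1$, the weight-$k$ part of $\cR_d/\cW_d$ has dimension $O(k^{d-3})$.
\end{prop}

\begin{proof}
We have $\cR_d\subseteq\cW_d+\fm^2$ and $\cR_d\cap\fm^{d+1}=0$. Fix $r$ with $2\leq r\leq d$, and take all coefficients in
\[
 V=\cR_d/(\cW_d+\cR_d\cap\fm^{r+1}).
\]
It suffices to bound the span of the coefficients of each of the finitely many products
\[
 S=\phi(\bw_1)\cdots\phi(\bw_r)
\]
in $d$ variables. In $V$, each factor matters only modulo $\fm^2$, so it has the symmetries of Theorem~\ref{thm:factorization}(ii). By Lemma~\ref{lem:special}, the series $S$ is special. We go through its possible components.

\medskip
\emph{Directions involving two factors.} Suppose that $i$ and $j$ belong to different factors. Changing the sign of all variables of one of these factors fixes $S$ and sends the line $\QQ(e_i-e_j)$ to $\QQ(e_i+e_j)$. A special series has no component along the second line. Hence $S$ has none along the first.

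\medskip
\emph{Directions within a factor of length $e\geq2$.} We may assume that this is the first factor, and we write it as $\Phi_e(x_0,\ldots,x_e)$. By Lemma~\ref{lem:special}(ii), all terms of \eqref{eq:expansion} lie in $\cN^2(U)$, and their sum $P_n$ is zero in $V$. Let $\Lambda$ be the plane spanned by $\xi_{01}$ and $\xi_{e,e+1}$, that is, by the directions of $X_1$ and $X_{e+1}$. Up to sign it contains no other root. So only the two terms
\[
 \frac{b(X_2,\ldots,X_n)}{X_1},\qquad
 \frac{a(X_1,\ldots,X_e)\,\beta(u_{e+2},\ldots,u_n)}{X_{e+1}}
\]
have a $\Lambda$-component. Let $g(X_{e+1})$ and $h(X_1)$ be the components of their numerators. Then $X_1h(X_1)=-X_{e+1}g(X_{e+1})$, so $X_1h(X_1)$ does not depend on $X_1$.

Substitute all shuffles of $\bw_2,\ldots,\bw_r$ for $(u_{e+2},\ldots,u_n)$ and add. By Lemma~\ref{lem:special}(i), this replaces $\beta$ by $\phi(\bw_2)\cdots\phi(\bw_r)$, up to terms without a component in the direction of $X_1$. In $V$ we may then replace $a(X_1,\ldots,X_e)$ by $-\Phi_e(X_1,\ldots,X_e,0)$. Therefore the component $S^0$ of $S$ in the direction of $x_0$ satisfies
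\[
 \frac{\partial}{\partial x_0}\bigl((x_0-x_e)S^0\bigr)=0.
\]
Since $\phi$ is alternal and even, reversing $x_0,\ldots,x_e$ changes $S$ at most by a sign. By cyclic invariance, so does reversing $x_1,\ldots,x_e$. Hence the same equation holds with $x_1$ in place of $x_e$. The difference of the two equations gives $\partial S^0/\partial x_0=0$, and then $S^0=0$.

Put $v_i=x_{i-1}-x_i$ for $i\in\ZZ/(e+1)\ZZ$, so that $\bw_1=(v_1,\ldots,v_e)$. The directions under consideration are the roots of the hyperplane $v_0+\cdots+v_e=0$. A cyclic permutation takes any of them to the direction in which only $v_0$ and one $v_i$ vary. By \eqref{eq:first-letter}, the factor $\phi(\bw_1)$ is a signed sum of permutations of itself with $v_i$ in the first place. The component in this direction is thus a signed sum of permutations of $S^0$, and it vanishes.

\medskip
\emph{The direction of a factor $\phi(u)$ of length one.} Now let $\Lambda$ be spanned by the directions of $X_1$ and $X_2$. Its roots are $\pm\xi_{01}$, $\pm\xi_{12}$ and $\pm\xi_{02}$. The corresponding terms of \eqref{eq:expansion} add up to
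\[
 \frac{b(X_2,\ldots,X_n)}{X_1}
 +\Bigl(-\frac{\phi(X_1)}{X_2}+\Bigl(\frac1{X_2}-\frac1{X_1}\Bigr)\phi(X_1-X_2)\Bigr)\beta(u_3,\ldots,u_n).
\]
Let $h(u)$ be the component of $\phi(u)\beta(u_3,\ldots,u_n)$ in the direction of $u$. The vanishing of the $\Lambda$-component shows that
\[
 X_1h(X_1)-(X_1-X_2)h(X_1-X_2)
\]
does not depend on $X_1$. Hence $(uh(u))'$ is constant, and $h$ is annihilated by the operator $\theta_u:h\mapsto(uh)''$. Summing over shuffles as before, we see that $\theta_u$ annihilates the component of $S$ in the direction of $u$.

\medskip
Let $\theta$ be the product of the $\theta_u$ over all factors of length one. We have shown that all components of $\theta S$ vanish, so $\theta S\in\cN^2(\QQ^d)$. Now $\theta_uu^m=m(m+1)u^{m-1}$, and $\phi(u)$ has no constant term because $\ZAfw{1}=0$. The coefficients of $\theta S$ and of $S$ therefore span the same space in each weight. Lemma~\ref{lem:separation}(iii) completes the proof.
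\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:products}]
By Theorem~\ref{thm:factorization}, the space $\cR_{e,k}$ is spanned by the coefficients of degree $k-e$ of $2^{e-1}$ products of series $\phi$, each in $e$ variables. Together with Lemma~\ref{lem:graded} this proves (i). For $k\equiv d\pmod2$, it follows that $E_{d-1,k}=E_{d-2,k}$ has dimension $O(k^{d-3})$. The codimension in (ii) is at most $\dim(\cR_d/\cW_d)_k+\dim E_{d-1,k}$, so (ii) follows from Proposition~\ref{prop:codimension}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:parity}]
For $k\equiv d\pmod2$ we have
\[
 \Fil_{d-1}\ZAfw{k}\subseteq\Fil_d\ZAfw{k}\subseteq E_{d-1,k}=E_{d-2,k}.
\]
Main Theorem~\ref{main:products} gives the first estimate and the upper bound in the second. The first estimate passes to every quotient of $\ZAf$, and so to finite multiple zeta values.

The space $E_{d-2,k}$ contains the products $\zzf{k_1}\cdots\zzf{k_{d-2}}$ of weight $k$ with odd $k_i\geq3$. Distinct monomials of this kind are linearly independent by \cite[Proposition~5.13]{BR}, and their number is $\asymp k^{d-3}$. Since $\Fil_{d-1}\ZAfw{k}$ has codimension $O(k^{d-5})$ in $E_{d-2,k}$, this gives the lower bound.
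\end{proof}

\section{The depth of symmetric multiple zeta values}\label{sec:symmetric}

The map $\varphi$ sends $\zaf{k_1,\ldots,k_n}$ to
\begin{align}\label{eq:symmetric}
 \zsf{k_1,\ldots,k_n}=\sum_{i=0}^n(-1)^{k_1+\cdots+k_i}\zeta^{\mathrm f}(k_i,\ldots,k_1)\zeta^{\mathrm f}(k_{i+1},\ldots,k_n),
\end{align}
where either regularization may be used \cite[Section~3]{BR}. We need three known facts about $\Zbarf$.

\begin{enumerate}[(a)]
\item By Racinet's theorem~\cite{Ra}, $\Zbarf$ is a connected graded Hopf algebra. Its coproduct is given by Goncharov's formula and respects the depth filtration, compare~\cite{B2}. Hence $\gr^D\Zbarf$ is a connected commutative Hopf algebra, and thus a polynomial algebra. Lifting bihomogeneous generators, we obtain polynomial generators of $\Zbarf$ such that $D_d\Zbarf$ is spanned by the monomials of total depth at most $d$.
\item The parity theorem states that $\gr^D_d\Zbarf_k=0$ for $k\not\equiv d\pmod2$. It follows from the double shuffle relations \cite[Section~8]{IKZ}.
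\item The linear forms on $\Zbarf_k$ which vanish on products are the elements $\sigma$ of weight $k$ in the double shuffle Lie algebra. These are Lie polynomials in $x,y$, and they vanish for $k\leq2$. Their coefficients $\sigma(w)$ satisfy
\begin{align}\label{eq:reduction}
 \sigma(wy)-\sigma(yw)=\sigma(xw)-\sigma(wx)
\end{align}
for all words $w$. This is \cite[Proposition~6.1]{An}, see also~\cite{EF}.
\end{enumerate}

The following is a filtered form of Yasuda's theorem, and the proof follows his strategy~\cite{Y}.

\begin{prop}\label{prop:filtered}
For all $d\geq0$ one has $\varphi(E_d)=D_d\Zbarf$.
\end{prop}

\begin{proof}
Read \eqref{eq:symmetric} in $\gr^D_n\Zbarf$. By (b), the sign may be replaced by $(-1)^i$, and then the sum vanishes by the antipode identity of the stuffle algebra. Hence $\varphi(E_d)\subseteq D_d\Zbarf$.

Let $\sigma\neq0$ be as in (c), and let $e$ be its lowest degree in $y$. Since $\sigma$ is a Lie polynomial, its value on the symmetric value attached to the word $wy$ is $\sigma(wy)-\sigma(yw)$. For the same reason, the polynomial
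\[
 f=\sum\sigma(x^{m_1}yx^{m_2}\cdots yx^{m_{e+1}})X_1^{m_1}\cdots X_{e+1}^{m_{e+1}}
\]
is translation invariant and not constant. For words $w$ with $e-1$ letters $y$, equation \eqref{eq:reduction} gives $f(X_1,\ldots,X_e,0)=f(0,X_1,\ldots,X_e)$. So $f$ is cyclically invariant.

For words with $e$ letters $y$, equation \eqref{eq:reduction} shows that the values of $\sigma$ on symmetric values of depth $e+1$ are the coefficients of $(\delta_1-\delta_{e+1})f$. If they all vanished, then $f$ would be annihilated by all $\delta_i-\delta_j$. It would be a multiple of some $h_m$ with $m>0$, which is not translation invariant.

Thus any $\sigma$ which vanishes on $\varphi(\Fil_{d+1}\ZAfw{k})$ vanishes on $D_d\Zbarf_k$. In other words, each element of $D_d\Zbarf_k$ differs from an element of $\varphi(\Fil_{d+1}\ZAfw{k})$ by a sum of products. This difference lies in $D_d\Zbarf$. By (a), it is a combination of monomials of total depth at most $d$ in generators of depth less than $d$. Induction on $d$ proves the reverse inclusion.
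\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:shift}]
For $k\equiv d\pmod2$ we have $\Fil_{d+2}\ZAfw{k}\subseteq E_{d,k}$. The inclusion and both upper bounds follow from Main Theorem~\ref{main:products} and Proposition~\ref{prop:filtered}. They pass to $\Hbar$, because $\rho$ is the composite of $\varphi$ with a map taking $D_d\Zbarf$ onto $D_d\Hbar$. The odd motivic zeta values are algebraically independent in $\Hbar$~\cite{B1}, and their $d$-fold products give the lower bound.
\end{proof}

\begin{rem}
The conjecture \eqref{eq:strong-parity} is equivalent to the equality $E_{d,k}=\Fil_{d+1}\ZAfw{k}$ for all $d$ and $k$. One direction is contained in the proof of Main Theorem~\ref{main:parity}. For the other, induction on $d$ reduces us to a product of two values of total depth $d+2$ and weight $k\equiv d\pmod 2$, and \eqref{eq:strong-parity} applies to such a product. By Proposition~\ref{prop:filtered}, strong parity would therefore also give the exact depth shift. What remains open is whether the spaces $\cR_d/\cW_d$ bounded in Proposition~\ref{prop:codimension} are all zero.
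\end{rem}

\end{document}
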